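\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newenvironment{clproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Zero}{\mathrm{Zero}}
\newcommand{\Near}{\mathrm{Near}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}

\title{\textbf{A Linear Lower Bound for Hub Labeling\\ in Graphs of Vanishing Density}}
\author{Claude}
\date{Autonomous unpublished manuscript}

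\begin{document}
\maketitle

\begin{abstract}
A \emph{hub labeling} of a graph gives every vertex a set of vertices, its hubs, so that any two connected vertices have a common hub on a shortest path between them. Unweighted graphs with $n$ vertices and $n^{1+o(1)}$ edges are known to have labelings with $o(n)$ hubs per vertex, whereas $\Omega(n^2)$ edges force $\Omega(n)$ hubs per vertex. We answer the question of whether $o(n^2)$ edges guarantee a sublinear number of hubs. They do not: we give explicit unweighted bipartite graphs with $n^2/2^{(\log n)^{1/4-o(1)}}$ edges in which every hub labeling has $\Omega(n)$ hubs per vertex on average. This is optimal up to a constant factor. The bound also holds with additive error $1$, and for reachability in acyclic digraphs.

Two positive results delimit the construction. First, the obstruction is specific to two hops: every unweighted digraph has an exact $3$-hopset of size $o(n^2)$. Second, a linear lower bound for graphs with $m$ edges yields a Ruzsa--Szemer\'edi graph with $\Omega(n^2/m)$ induced matchings of linear size.
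\end{abstract}

\section{Introduction}\label{sec:intro}

A table of all distances in an $n$-vertex graph has a quadratic number of entries, and most of them are usually redundant. If $w$ lies on a shortest path from $x$ to $y$, then the entry for $(x,y)$ is the sum of the entries for $(x,w)$ and $(w,y)$. For instance, in a star it is enough that every vertex remembers its distance to the center and to itself. One would like to keep few entries while every distance remains a sum of two of them.

This idea is captured by \emph{hub labelings}, introduced under the name of $2$-hop covers by Cohen, Halperin, Kaplan, and Zwick~\cite{CHKZ03}. Each vertex stores its distances to a set of \emph{hubs}, and a query is answered by minimizing over the common hubs of the two queried vertices. Hub labelings are a special case of distance labeling schemes~\cite{GPPR04}, and they underlie fast practical algorithms for road networks and social networks~\cite{ADGW11,AIY13}. All graphs in this paper are unweighted.

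\paragraph*{Graphs with few edges.}
For every edge, one endpoint has to be a hub of the other. So a graph with $m$ edges needs $\Omega(m/n)$ hubs per vertex on average, and in dense graphs the full table is optimal up to a constant factor. Cohen et al.~\cite{CHKZ03} conjectured that roughly $\sqrt m$ hubs per vertex always suffice.

Sublinear labels for sparse graphs were found by Alstrup, Dahlgaard, Knudsen, and Porat~\cite{ADKP16}, and in the framework of hubs by Gawrychowski, Kosowski, and Uzna\'nski~\cite{GKU16}. Their bounds are $o(n)$ whenever $m=n^{1+o(1)}$. Kosowski, Uzna\'nski, and Viennot~\cite{KUV19} then showed that the saving cannot be polynomial: some graphs of maximum degree $3$ need $n/2^{O(\sqrt{\log n})}$ hubs per vertex.\footnote{All logarithms are to base $2$.} See also~\cite{KKR26} for recent hardness results on approximate distances in sparse graphs.

The result of~\cite{KUV19} refutes the conjectured bound, but not its qualitative content, which is that density is the only obstacle to sublinear labels:
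\begin{quote}
\emph{Do graphs with $o(n^2)$ edges always have hub labelings with $o(n)$ hubs per vertex?}
\end{quote}
To our knowledge this question has remained open. Table~\ref{tab:bounds} lists the relevant bounds.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccc}
\hline\hline
Number of edges & Average number of hubs (worst case) & References\\
\hline\hline
$n^{1+o(1)}$ & $o(n)$ & \cite{ADKP16,GKU16}\\
$O(n)$ & at least $n/2^{O(\sqrt{\log n})}$ & \cite{KUV19}\\
$\Omega(n^2)$ & $\Theta(n)$ & trivial\\
\hline
$n^2/2^{(\log n)^{1/4-o(1)}}$ & $\Theta(n)$ & Theorem~\ref{thm:main}\\
\hline\hline
\end{tabular}
\caption{Hub labelings of unweighted $n$-vertex graphs.}\label{tab:bounds}
\end{table}

\paragraph*{Our contribution.}
We show that the answer is negative, even if the density tends to $0$ faster than every power of $1/\log n$.

The natural way to force many hubs is to have $\Omega(n^2)$ unique shortest paths whose subpaths are rarely shared. With paths of length $2$ this is impossible in a graph with $o(n^2)$ edges, because the neighbors of each vertex can serve as its hubs. Longer paths meet another obstacle. By the triangle removal lemma, there is no position along such paths at which the prefixes and the suffixes are both rarely shared. Hence one has to pass, in a single edge, from heavily shared prefixes to heavily shared suffixes. We achieve this with paths $x,u,v,y$ of length $3$. Each of the pairs $(x,v)$, $(u,y)$, $(x,y)$ will determine the path, although all three layers of edges are sparse.

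The first ingredient is a dense bipartite graph, with $t$ vertices per side, whose edges are split into induced matchings of a large size $k$. We use a construction of Alon, Moitra, and Sudakov~\cite{AMS12}. We call its vertices \emph{types} and its matchings \emph{keys}. A type is incident with at most $t$ keys, two adjacent types share exactly one key, and there are at most $t^2/k$ keys in total. The endpoints $x$ and $y$ have types, and their path is determined by the common key. However, we cannot route the path through a vertex that represents the key, as this vertex would be a very cheap hub.

The second ingredient hides the key among decoys. A vertex carries one \emph{register} for every key, and a register is zero with probability about $1/t$. A step from $x$ to $u$ clears the register of a key incident with the type of $x$, and forgets the type. The step from $y$ to $v$ is symmetric, and $u$ is adjacent to $v$ if some register is zero in both. The density of these middle edges is about
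\[
  \frac{t^2}{k}\cdot\frac1{t^2}=\frac1k .
\]
On the other hand, only $t$ registers are relevant to $y$, and with constant probability none of them is zero in $x$. In that case $u$ and $y$ together reveal the cleared register, and therefore $x$. So the hub $u$ helps $y$ with only one of the paths.

Independent registers take exponentially many states, and the resulting density is only a small negative power of $\log n$. We compress the registers using nearly orthogonal directions, adapting an idea of Fischer et al.~\cite{FLNRRS02}. This gives the announced density.

\paragraph*{Connections with hopsets and Ruzsa--Szemer\'edi graphs.}
A hub labeling is essentially a set of shortcuts that realizes every distance in two hops. Gupta, Kosowski, and Viennot~\cite{GKV19} studied what is gained by allowing a third hop. We find that the third hop is exactly what is needed to beat the quadratic bound: every digraph has an exact $3$-hopset of size $o(n^2)$ (Theorem~\ref{thm:three}).

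We do not decide whether a linear lower bound is possible with $n^{2-\alpha}$ edges for a fixed $\alpha>0$. We prove that it would give graphs made of $\Omega(n^{\alpha})$ induced matchings of linear size (Theorem~\ref{thm:rs}). The best construction that we know of has $n^{\Omega(1/\log\log n)}$ such matchings~\cite{FLNRRS02}; see~\cite{FHS17} for a discussion. Both of these results build on the combination of sampling and induced matchings that was used for sparse graphs in~\cite{KUV19}.

\paragraph*{Organization.}
Section~\ref{sec:prelims} contains the definitions and the main statement. Keys are constructed in Section~\ref{sec:keys} and registers in Section~\ref{sec:registers}. Section~\ref{sec:two} combines them into the lower bound. The positive results are proved in Section~\ref{sec:three}, and Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:prelims}

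We write $[s]=\{1,\dots,s\}$. An undirected graph is treated as a digraph with two opposite arcs for every edge. If $\dist(x,y)$ is finite, then the pair $(x,y)$ is \emph{reachable}, and its \emph{interval} is
\[
  I(x,y)=\{w : \dist(x,w)+\dist(w,y)=\dist(x,y)\}.
\]

\paragraph*{Hubs and hops.}
We use the two-sided notion of a labeling.

\begin{definition}
A \emph{hub labeling} assigns to every vertex $x$ two sets of vertices $\Out(x)$ and $\In(x)$ such that $\Out(x)\cap\In(y)\cap I(x,y)\neq\varnothing$ for every reachable pair $(x,y)$. Its \emph{size} is $\sum_x(|\Out(x)|+|\In(x)|)$.
\end{definition}

The usual definition for undirected graphs is the special case $\Out=\In$, with the size halved.

\begin{definition}
A set $F$ of ordered pairs of vertices is an \emph{exact $h$-hopset} if for every reachable pair $(x,y)$ there is a sequence $x=w_0,\dots,w_j=y$ with $j\le h$ such that every $(w_{i-1},w_i)$ is an arc or belongs to $F$, and $\sum_{i=1}^j\dist(w_{i-1},w_i)=\dist(x,y)$.
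\end{definition}

\paragraph*{Induced matchings.}
A matching in a graph is \emph{induced} if no other edge of the graph joins two of its vertices. The following classical result is used only in Section~\ref{sec:three}.

\begin{theorem}[Triangle removal lemma~\cite{RS78}]\label{thm:removal}
For every $\eta>0$ there is $\zeta>0$ such that every graph with $N$ vertices and at most $\zeta N^3$ triangles can be made triangle-free by deleting at most $\eta N^2$ edges.
\end{theorem}

Our main result reads as follows.

\begin{theorem}\label{thm:main}
There is a constant $\kappa>0$ such that for every sufficiently large $n$ there is a bipartite graph with $n$ vertices and at most
\[
  n^2\cdot 2^{-\kappa(\log n/\log\log n)^{1/4}}
\]
edges in which every hub labeling has size at least $n^2/20000$.
\end{theorem}

\section{Types and keys}\label{sec:keys}

We need a dense bipartite graph whose edges split into induced matchings of polynomial size. The following is a version of the code-based construction of Alon, Moitra, and Sudakov. We include the proof to fix the constants. A set $\cP\subseteq T\times T$ is viewed as a bipartite graph between a left and a right copy of $T$.

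\begin{lemma}[cf.~\cite{AMS12}]\label{lem:keys}
Let $p\ge1$ be an integer, $T=[8]^p$, and $t=8^p$. There are a bipartite graph $\cP\subseteq T\times T$ with at least $t^2/2$ edges and an integer $k$ with $2^{p/6}\le k\le 2^p$ such that $\cP$ can be partitioned into induced matchings of size $k$.
\end{lemma}

\begin{proof}
Let $\cP$ consist of the pairs of words that agree in fewer than $p/4$ positions. Two random words agree in $p/8$ positions on average, so $|\cP|\ge t^2/2$ by Markov's inequality.

Let $C$ be an inclusion-wise maximal linear subspace of $\mathbb F_2^p$ whose nonzero vectors all have Hamming weight at least $p/4$, and put $k=|C|$. By maximality, every vector is at distance less than $p/4$ from $C$. A ball of radius $p/4$ has at most $2^{H(1/4)p}\le 2^{5p/6}$ elements, where $H$ is the binary entropy function. Hence $k\ge 2^{p/6}$.

For $w\in C$ and $(c,a)\in\cP$, obtain $(c^w,a^w)$ by exchanging the letters of $c$ and $a$ in all positions $i$ with $w_i=1$. This preserves the positions of agreement, so it defines an action of the group $C$ on $\cP$. If $w\ne w'$, then $c^w$ and $a^{w'}$ agree in every position where $w$ and $w'$ differ. There are at least $p/4$ such positions, so
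\[
  (c^w,a^{w'})\notin\cP .
\]
Since $(c^w,a^w)$ and $(c^{w'},a^{w'})$ do belong to $\cP$, it follows that $c^w\ne c^{w'}$ and $a^w\ne a^{w'}$. Thus every orbit is an induced matching of size $k$.
\end{proof}

We call the elements of $T$ \emph{types} and the matchings of the partition \emph{keys}. Let $\cZ$ be the set of keys. For a type $c$, let $Z^-(c)$ be the set of keys that cover its left copy, and $Z^+(c)$ the set of keys that cover its right copy. For $(c,a)\in\cP$, let $z(c,a)$ be the key containing this edge. We will use the following properties.
\begin{enumerate}[label=(K\arabic*),noitemsep]
\item\label{k:size} $|\cZ|\le t^2/k$, and $|Z^-(c)|,|Z^+(c)|\le t$ for every type $c$.
\item\label{k:unique} If $(c,a)\in\cP$, then $Z^-(c)\cap Z^+(a)=\{z(c,a)\}$.
\item\label{k:partner} If $(c,a)\in\cP$, then $z(c,a)$ together with either of $c,a$ determines the other.
\end{enumerate}
Here~\ref{k:size} holds because the keys are edge-disjoint, \ref{k:unique} because they are induced, and~\ref{k:partner} because they are matchings.

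\section{Registers}\label{sec:registers}

In this section we build a small set of states that behaves, for our purposes, like one $r$-bit register per key. Section~\ref{sec:clear} says which behavior is needed, and Section~\ref{sec:compress} obtains it with few states.

\subsection{Clearing a register}\label{sec:clear}

\begin{definition}
Let $\cZ$ be a finite set and $r\ge1$ an integer. An \emph{$r$-bit register system} for $\cZ$ consists of a finite nonempty set $\Omega$ of \emph{states} and, for each $z\in\cZ$, sets $\Zero_z,\Near_z\subseteq\Omega$ and maps $\varphi_z\colon\Omega\to\Zero_z$ and $\sigma_z\colon\Omega\to\{0,1\}^r$ such that:
\begin{enumerate}[label=\textup{(R\arabic*)},noitemsep]
\item\label{r:inj} the map $\omega\mapsto(\varphi_z(\omega),\sigma_z(\omega))$ is injective;
\item\label{r:size} $|\Zero_z|=2^{-r}|\Omega|$ and $|\Near_z|\le3\cdot2^{-r}|\Omega|$; and
\item\label{r:side} if $z'\ne z$ and $\varphi_{z'}(\omega)\in\Zero_z$, then $\omega\in\Near_z$.
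\end{enumerate}
\end{definition}

The map $\sigma_z$ reads register $z$ and $\varphi_z$ clears it. Condition~\ref{r:side} limits side effects: clearing one register can make another one zero only if the latter was nearly zero already.

The model example is $\Omega=(\{0,1\}^r)^{\cZ}$. Here $\sigma_z$ returns coordinate $z$, the map $\varphi_z$ sets it to zero, and $\Near_z=\Zero_z=\sigma_z^{-1}(0)$. This example already suffices for a linear lower bound with $o(n^2)$ edges. Its drawback is that $\log|\Omega|$ is linear in $|\cZ|$.

\subsection{Saving on the number of states}\label{sec:compress}

We now make $\log|\Omega|$ polynomial in $r$ and $\log|\cZ|$. As in~\cite{FLNRRS02}, a bit is read from a sum of coordinates and is flipped by a translation. The new point is that the margins can be kept narrow enough to lose only a constant factor over all $r$ bits. The set system in Claim~\ref{cl:design} is a standard combinatorial design, as in~\cite{NW94}.

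\begin{lemma}\label{lem:registers}
Let $r,\lambda\ge1$ be integers and let $|\cZ|\le2^\lambda$. Then there is an $r$-bit register system for $\cZ$ with $\log|\Omega|=8r^3\lambda\log(2r\lambda)$.
\end{lemma}

\begin{proof}
Put $\ell=r\lambda$ and $J=[\ell]\times[8r]$.

\begin{claim}\label{cl:design}
There are sets $S_z\subseteq J$, for $z\in\cZ$, such that $|S_z|=\ell$ and $|S_z\cap S_{z'}|<\lambda$ whenever $z\ne z'$.
\end{claim}
\begin{clproof}
The fraction of words in $[8r]^\ell$ that agree with a given word in at least $\lambda$ positions is at most
\[
  \binom{\ell}{\lambda}(8r)^{-\lambda}\le\Bigl(\frac{er}{8r}\Bigr)^{\lambda}<2^{-\lambda}.
\]
So we can greedily choose words $w_z$, for $z\in\cZ$, that pairwise agree in fewer than $\lambda$ positions. Take $S_z=\{(i,w_z(i)) : i\in[\ell]\}$.
\end{clproof}

Let $\Omega_0=(\mathbb Z_{2\ell})^J$, and let $\mathbf 1_z\in\Omega_0$ be the indicator vector of $S_z$. Define $f_z\colon\Omega_0\to\mathbb Z_{2\ell}$ by $f_z(\alpha)=\sum_{j\in S_z}\alpha_j$. This function takes all its $2\ell$ values equally often, and
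\begin{equation}\label{eq:shift}
  f_z(\alpha+\mathbf 1_{z'})=f_z(\alpha)+|S_z\cap S_{z'}| .
\end{equation}
Take $\Omega=\Omega_0^r$. Then $\log|\Omega|=r|J|\log(2\ell)$, as required. For $\omega=(\omega_1,\dots,\omega_r)$ and $i\in[r]$, set
\[
  \sigma_z(\omega)_i=\begin{cases}0&\text{if }f_z(\omega_i)\in\{0,\dots,\ell-1\},\\1&\text{otherwise,}\end{cases}
  \qquad\qquad
  \varphi_z(\omega)_i=\omega_i+\sigma_z(\omega)_i\cdot\mathbf 1_z .
\]
Finally, let
\begin{align*}
  \Zero_z&=\{\omega : f_z(\omega_i)\in\{0,\dots,\ell-1\}\text{ for all }i\in[r]\},\\
  \Near_z&=\{\omega : f_z(\omega_i)\in\{-\lambda,\dots,\ell-1\}\text{ for all }i\in[r]\}.
\end{align*}

By~\eqref{eq:shift}, adding $\mathbf 1_z$ shifts $f_z$ by $\ell$ modulo $2\ell$, so $\varphi_z$ maps into $\Zero_z$. The bits $\sigma_z(\omega)$ tell us where to subtract $\mathbf 1_z$ again, which proves~\ref{r:inj}. The density of $\Zero_z$ in $\Omega$ is $2^{-r}$, and that of $\Near_z$ is
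\[
  \Bigl(\frac{\ell+\lambda}{2\ell}\Bigr)^r=\Bigl(1+\frac1r\Bigr)^r2^{-r}\le3\cdot2^{-r}.
\]
This proves~\ref{r:size}. For $z'\ne z$, the map $\varphi_{z'}$ adds to each $f_z(\omega_i)$ a number between $0$ and $\lambda-1$, by~\eqref{eq:shift} and Claim~\ref{cl:design}. If the result lies in $\{0,\dots,\ell-1\}$, then the original value lies in $\{-\lambda,\dots,\ell-1\}$. This proves~\ref{r:side}.
\end{proof}

\begin{remark}\label{rem:pad}
The number of states can be multiplied by any integer $q\ge1$. Replace $\Omega$, $\Zero_z$, and $\Near_z$ by their products with $[q]$, let $\varphi_z$ preserve the new coordinate, and let $\sigma_z$ ignore it.
\end{remark}

\section{Case of two hops}\label{sec:two}

We now assemble the graph.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For an integer $p\ge1$, take $T,t,k,\cP,\cZ$ from Section~\ref{sec:keys}, and put
\[
  r=3p+4\qquad\text{and}\qquad\lambda=6p .
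\]
Then $2^r=16t$ and $|\cZ|\le t^2=2^\lambda$. Lemma~\ref{lem:registers} provides an $r$-bit register system for $\cZ$ with $\log(34t|\Omega|)=O(p^4\log(2p))$. Choose the largest $p$ for which $34t|\Omega|\le n$. Then $p$ is at least a positive constant times $(\log n/\log\log n)^{1/4}$. By Remark~\ref{rem:pad} we may enlarge $\Omega$ so that the number $N=t|\Omega|$ satisfies
\[
  n/68\le N\le n/34 .
\]

The graph $G$ has four layers $X,U,V,Y$. The layers $X$ and $Y$ are copies of $T\times\Omega$, and the layers $U$ and $V$ are copies of $\Omega\times\{0,1\}^r$. Together they have $34N$ vertices, and we add isolated vertices to reach $n$. Write $\Phi_z(\omega)=(\varphi_z(\omega),\sigma_z(\omega))$. The edges are as follows:
\begin{itemize}[noitemsep]
\item $(c,\omega)\in X$ is adjacent to $\Phi_z(\omega)\in U$, for every $z\in Z^-(c)$;
\item $(a,\omega')\in Y$ is adjacent to $\Phi_z(\omega')\in V$, for every $z\in Z^+(a)$;
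\item $(\alpha,s)\in U$ is adjacent to $(\beta,s')\in V$ if $\alpha,\beta\in\Zero_z$ for some $z\in\cZ$.
\end{itemize}
Edges join only consecutive layers, so $G$ is bipartite.

\begin{claim}\label{cl:edges}
The graph $G$ has at most $3N^2/k$ edges.
\end{claim}
\begin{clproof}
By~\ref{k:size}, at most $2tN$ edges meet $X\cup Y$. As $|\Omega|\ge2^r\ge k$, this is at most $2N^2/k$. By~\ref{r:size}, each key gives $(2^r|\Zero_z|)^2=|\Omega|^2$ edges between $U$ and $V$. So there are at most $(t^2/k)|\Omega|^2=N^2/k$ such edges.
\end{clproof}

Since $k\ge2^{p/6}$, the number of edges is as promised. Call a pair $x=(c,\omega)\in X$, $y=(a,\omega')\in Y$ \emph{good} if $(c,a)\in\cP$ and the following conditions hold:
\begin{enumerate}[label=(G\arabic*),noitemsep]
\item\label{g:x} $\omega\notin\Near_z$ for all $z\in Z^+(a)$;
\item\label{g:y} $\omega'\notin\Near_z$ for all $z\in Z^-(c)$;
\item\label{g:both} there is no $z\in\cZ$ with $\omega,\omega'\in\Near_z$.
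\end{enumerate}

\begin{claim}\label{cl:many}
There are at least $N^2/4$ good pairs.
\end{claim}
\begin{clproof}
Fix $(c,a)\in\cP$ and choose $\omega,\omega'$ independently and uniformly. By~\ref{k:size} and~\ref{r:size}, the probability that one of the three conditions fails is at most
\[
  2\cdot t\cdot\frac3{16t}+t^2\cdot\Bigl(\frac3{16t}\Bigr)^2=\frac{105}{256}<\frac12 .
\]
There are at least $t^2/2$ choices of $(c,a)$, which gives at least $t^2|\Omega|^2/4$ good pairs.
\end{clproof}

For a good pair as above and $z=z(c,a)$, define
\[
  u(x,y)=\Phi_z(\omega)\in U\qquad\text{and}\qquad v(x,y)=\Phi_z(\omega')\in V .
\]

\begin{claim}\label{cl:unique}
If $(x,y)$ is good, then $x,u(x,y),v(x,y),y$ is the only shortest path from $x$ to $y$.
\end{claim}
\begin{clproof}
This is a path, because the states of both inner vertices lie in $\Zero_{z(c,a)}$. Every path from $X$ to $Y$ meets all four layers, so the distance is $3$.

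Let $x,u,v,y$ be any path of length $3$. Then $u=\Phi_{z_1}(\omega)$ for some $z_1\in Z^-(c)$, and $v=\Phi_{z_2}(\omega')$ for some $z_2\in Z^+(a)$. Moreover, $\varphi_{z_1}(\omega)$ and $\varphi_{z_2}(\omega')$ both lie in $\Zero_z$ for some key $z$. By~\ref{r:side},
\[
  z_1\ne z\ \text{ implies }\ \omega\in\Near_z,\qquad\text{and}\qquad z_2\ne z\ \text{ implies }\ \omega'\in\Near_z .
\]
Hence $z_1\ne z=z_2$ contradicts~\ref{g:x}, and $z_1=z\ne z_2$ contradicts~\ref{g:y}. If $z$ differs from both $z_1$ and $z_2$, then~\ref{g:both} fails. So $z_1=z=z_2$, and this key is $z(c,a)$ by~\ref{k:unique}.
\end{clproof}

\begin{claim}\label{cl:inj}
Both maps $(x,y)\mapsto(u(x,y),y)$ and $(x,y)\mapsto(x,v(x,y))$ are injective on good pairs.
\end{claim}
\begin{clproof}
Let $x=(c,\omega)$ and $y=(a,\omega')$ form a good pair, and let $z=z(c,a)$. We recover $x$ from $y$ and $u(x,y)=(\alpha,s)$. We have $z\in Z^+(a)$ and $\alpha=\varphi_z(\omega)\in\Zero_z$. If $\alpha\in\Zero_{z'}$ for another key $z'\in Z^+(a)$, then $\omega\in\Near_{z'}$ by~\ref{r:side}, contrary to~\ref{g:x}. So $\alpha$ and $a$ determine $z$. Now $c$ is determined by~\ref{k:partner}, and $\omega$ by~\ref{r:inj}. The argument for the second map is symmetric, using~\ref{g:y}.
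\end{clproof}

Consider any hub labeling of $G$. By Claim~\ref{cl:unique}, every good pair $(x,y)$ satisfies at least one of
\[
  x\in\In(y),\qquad u(x,y)\in\In(y),\qquad v(x,y)\in\Out(x),\qquad y\in\Out(x).
\]
Charge the pair to such an entry of the labeling. The hubs in the four cases lie in different layers, so by Claim~\ref{cl:inj} no entry is charged twice. By Claim~\ref{cl:many}, the size of the labeling is at least $N^2/4\ge n^2/(4\cdot68^2)\ge n^2/20000$.
\end{proof}

\begin{remark}\label{rem:variants}
The same bound holds in three other settings.
\begin{itemize}[noitemsep]
\item \emph{Approximate distances.} As $G$ is bipartite, a walk between the vertices of a good pair is either their shortest path or has length at least $5$. So allowing additive error $1$, or stretch less than $5/3$, creates no new hubs for good pairs. In contrast, all undirected graphs have sublinear labels with additive error $2$~\cite{GKU16}.
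\item \emph{Reachability.} Orient all edges in the direction $X\to U\to V\to Y$. A good pair is then joined by exactly one directed path, so it does not help to allow hubs on arbitrary directed paths.
\item \emph{Hopsets.} An exact $2$-hopset contains one of $(x,y)$, $(u(x,y),y)$, $(x,v(x,y))$ for every good pair.
\end{itemize}
\end{remark}

\section{Case of three hops}\label{sec:three}

We now show that the shape of our construction is forced. With $o(n^2)$ entries, the hubs of any reachable pair can be made to meet, or to miss each other by a single arc. We record a partial labeling as two sets of pairs: $(x,w)\in\cO$ stands for $w\in\Out(x)$, and $(w,y)\in\cI$ stands for $w\in\In(y)$. A reachable pair $(x,y)$ is \emph{covered} if $(x,w)\in\cO$ and $(w,y)\in\cI$ for some $w\in I(x,y)$.

\begin{lemma}\label{lem:gap}
For every $\eps\in(0,1]$ there are integers $K$ and $n_0$ such that every digraph on $n\ge n_0$ vertices has sets $\cO,\cI$ with $|\cO|+|\cI|\le\eps n^2$ and the following property. If a reachable pair $(x,y)$ is not covered, then $|I(x,y)|\le K$, and some shortest path from $x$ to $y$ has an arc $(u,v)$ with $(x,u)\in\cO$ and $(v,y)\in\cI$.
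\end{lemma}

\begin{proof}
Choose $K$ with $(1-\eps/8)^K\le\eps/4$. Call a reachable pair \emph{thin} if its interval has at most $K$ vertices. The distance of a thin pair is less than $K$. We start by putting all pairs $(x,x)$ into both $\cO$ and $\cI$. From now on, every reachable pair in $\cO$ is covered.

Let $S$ contain each vertex independently with probability $\eps/8$. For all $w\in S$ and all vertices $x$, add $(x,w)$ to $\cO$ and $(w,x)$ to $\cI$. Also add to $\cO$ every reachable pair that is not thin and whose interval misses $S$. The expected number of additions is at most $\eps n^2/2$, and we fix an outcome that meets this bound. Only thin pairs can now be uncovered.

For integers $i,j\ge1$ with $i+j<K$, form a tripartite graph on three copies of the vertex set. Join $x$ in the first copy to $w$ in the second if $\dist(x,w)=i$. Join $w$ in the second copy to $y$ in the third if $\dist(w,y)=j$. Join $x$ in the first copy to $y$ in the third if $(x,y)$ is thin and $\dist(x,y)=i+j$. In a triangle $x,w,y$ we have $w\in I(x,y)$, so there are at most $Kn^2$ triangles. For large $n$, Theorem~\ref{thm:removal} gives a set of at most $\eps n^2/(4K^2)$ edges meeting all triangles. Add its edges of the form $(x,w)$ or $(x,y)$ to $\cO$, and those of the form $(w,y)$ to $\cI$. After doing this for all $i,j$, we have
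\[
  |\cO|+|\cI|\le2n+\eps n^2/2+\eps n^2/4\le\eps n^2
\]
for large $n$.

Let $(x,y)$ be an uncovered reachable pair, and let $x=w_0,\dots,w_d=y$ be a shortest path. Then $(x,y)\notin\cO$, so every $w_i$ satisfies $(x,w_i)\in\cO$ or $(w_i,y)\in\cI$. For $0<i<d$ this is because $x,w_i,y$ is a triangle, and for the two ends it follows from the first step. Take the largest $i$ with $(x,w_i)\in\cO$. Then $i<d$, and $(w_i,w_{i+1})$ is the required arc.
\end{proof}

The set $\cO\cup\cI$ is an exact $3$-hopset. So we have the following counterpart to the lower bound for $2$-hopsets in Remark~\ref{rem:variants}.

\begin{theorem}\label{thm:three}
For every $\eps>0$ and all sufficiently large $n$, every $n$-vertex digraph has an exact $3$-hopset of size at most $\eps n^2$.
\end{theorem}

If the gaps left by Lemma~\ref{lem:gap} cannot be closed cheaply, then they give rise to many large induced matchings.

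\begin{theorem}\label{thm:rs}
For every $\eps\in(0,1]$ there are $\delta>0$ and $n_0$ such that the following holds. Suppose that a digraph with $n\ge n_0$ vertices and $m$ arcs has no hub labeling of size at most $\eps n^2$. Then some bipartite graph with $n$ vertices per side is an edge-disjoint union of at least $\delta n^2/m$ induced matchings, each of size at least $\delta n$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:gap} with $\eps/2$, obtaining $K$, $\cO$, and $\cI$. For each uncovered reachable pair $(x,y)$, fix a quadruple $(x,u,v,y)$ as in the lemma. Let $\cQ$ be a maximal family of these quadruples in which the pairs $(x,v)$ are distinct and the pairs $(u,y)$ are distinct.

Suppose we add the pairs $(x,v)$ from $\cQ$ to $\cO$, and the pairs $(u,y)$ from $\cQ$ to $\cI$. By maximality, every uncovered pair becomes covered, through its own $v$ or its own $u$. We obtain a hub labeling of size at most $\eps n^2/2+2|\cQ|$. Hence $|\cQ|\ge\eps n^2/4$.

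Put $\gamma=\eps/(8K^2)$ and $\Delta=m/(\gamma n)$. For some $i,j$, at least $2\gamma n^2$ quadruples of $\cQ$ have $\dist(x,v)=i$ and $\dist(v,y)=j$. Keep only these. Next, discard those in which $v$ has in-degree more than $\Delta$. There are at most $\gamma n$ such vertices, and each is the vertex $v$ of at most $n$ quadruples. So a family $\cQ'$ of at least $\gamma n^2$ quadruples remains.

Let $B$ be the bipartite graph, on two copies of the vertex set, whose edges are the pairs $(v,y)$ occurring in $\cQ'$. Quadruples that give the same edge $(v,y)$ have distinct vertices $u$, all of which are in-neighbors of $v$. So every edge of $B$ comes from at most $\Delta$ quadruples. For a vertex $x$, let $M_x$ be the set of edges that come from quadruples starting with $x$. It is a matching, because in $\cQ'$ the pairs $(x,v)$ are distinct and so are the pairs $(x,y)$.

\begin{claim}\label{cl:induced}
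Every $M\subseteq M_x$ contains an induced matching of $B$ of size at least $|M|/(2K)$.
\end{claim}
\begin{clproof}
Say that distinct edges $(v,y),(v',y')\in M$ \emph{conflict} if $(v',y)$ or $(v,y')$ is an edge of $B$. If $(v',y)$ is an edge, then $\dist(x,v')+\dist(v',y)=i+j=\dist(x,y)$, so $v'\in I(x,y)\setminus\{v\}$. Hence there are at most $(K-1)|M|$ conflicts. The graph of conflicts has average degree at most $2K-2$, so by Tur\'an's theorem it has an independent set of size at least $|M|/(2K)$.
\end{clproof}

We now select edge-disjoint induced matchings greedily. As long as at most $\gamma n^2/(2\Delta)$ edges of $B$ have been used, at least $\gamma n^2/2$ quadruples give unused edges. Then some $M_x$ has at least $\gamma n/2$ unused edges, and by Claim~\ref{cl:induced} we can select among them an induced matching of size at least $\gamma n/(4K)$. Every matching uses at most $n$ edges, so the procedure selects at least
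\[
  \frac{\gamma n}{2\Delta}=\frac{\gamma^2n^2}{2m}
\]
matchings. They are induced in $B$, and hence in their union. The theorem follows with $\delta=\min\{\gamma^2/2,\ \gamma/(4K)\}$.
\end{proof}

\begin{remark}
Suppose that for every fixed $\delta>0$, a graph on $2n$ vertices can contain only $n^{o(1)}$ edge-disjoint induced matchings of size at least $\delta n$. Then Theorem~\ref{thm:rs} gives hub labelings of size $o(n^2)$ for all digraphs with at most $n^{2-\alpha}$ arcs, for every fixed $\alpha>0$. Under this hypothesis, the exponent $2-o(1)$ in the edge count of Theorem~\ref{thm:main} is best possible.
\end{remark}

\section{Conclusions}\label{sec:conc}

Vanishing density does not imply sublinear hub labels. In some unweighted graphs with $n^2/2^{(\log n)^{1/4-o(1)}}$ edges, no hub labeling improves on the full distance table by more than a constant factor. With a third hop, $o(n^2)$ shortcuts always suffice.

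Two questions remain. The first is whether graphs with $n^{2-\alpha}$ edges always have hub labelings of size $o(n^2)$. Theorem~\ref{thm:rs} reduces this to a problem about induced matchings, but its proof discards much of the structure, so the question may be easier than that problem.

The second concerns arbitrary decoders, to which our lower bound does not apply. Deleting any set of edges between $U$ and $V$ gives a family of graphs in which the distance of a good pair reveals whether its middle edge is present. The family has only $2^{o(n^2)}$ members, so counting does not rule out distance labels of $o(n)$ bits. We do not know whether such labels exist.

\begin{thebibliography}{99}

\bibitem{ADGW11}
I.~Abraham, D.~Delling, A.~V. Goldberg, and R.~F. Werneck.
A hub-based labeling algorithm for shortest paths in road networks.
In \emph{SEA}, 2011.

\bibitem{AIY13}
T.~Akiba, Y.~Iwata, and Y.~Yoshida.
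Fast exact shortest-path distance queries on large networks by pruned landmark labeling.
In \emph{SIGMOD}, 2013. arXiv:1304.4661.

\bibitem{AMS12}
N.~Alon, A.~Moitra, and B.~Sudakov.
Nearly complete graphs decomposable into large induced matchings and their applications.
In \emph{STOC}, 2012.

\bibitem{ADKP16}
S.~Alstrup, S.~Dahlgaard, M.~B.~T. Knudsen, and E.~Porat.
Sublinear distance labeling.
In \emph{ESA}, 2016. arXiv:1507.02618.

\bibitem{CHKZ03}
E.~Cohen, E.~Halperin, H.~Kaplan, and U.~Zwick.
Reachability and distance queries via 2-hop labels.
\emph{SIAM J. Comput.}, 32(5), 2003.

\bibitem{FLNRRS02}
E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova, R.~Rubinfeld, and A.~Samorodnitsky.
Monotonicity testing over general poset domains.
In \emph{STOC}, 2002.

\bibitem{FHS17}
J.~Fox, H.~Huang, and B.~Sudakov.
On graphs decomposable into induced matchings of linear sizes.
\emph{Bull. Lond. Math. Soc.}, 49(1), 2017.

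\bibitem{GPPR04}
C.~Gavoille, D.~Peleg, S.~P\'erennes, and R.~Raz.
Distance labeling in graphs.
\emph{J. Algorithms}, 53(1), 2004.

\bibitem{GKU16}
P.~Gawrychowski, A.~Kosowski, and P.~Uzna\'nski.
Sublinear-space distance labeling using hubs.
In \emph{DISC}, 2016. arXiv:1507.06240.

\bibitem{GKV19}
S.~Gupta, A.~Kosowski, and L.~Viennot.
Exploiting hopsets: Improved distance oracles for graphs of constant highway dimension and beyond.
In \emph{ICALP}, 2019.

\bibitem{KKR26}
T.~Kopelowitz, A.~Korin, and L.~Roditty.
Hardness results for approximate distance labeling in sparse graphs.
arXiv:2611.02821, 2026.

\bibitem{KUV19}
A.~Kosowski, P.~Uzna\'nski, and L.~Viennot.
Hardness of exact distance queries in sparse graphs through hub labeling.
In \emph{PODC}, 2019.

\bibitem{NW94}
N.~Nisan and A.~Wigderson.
Hardness vs randomness.
\emph{J. Comput. Syst. Sci.}, 49(2), 1994.

\bibitem{RS78}
I.~Z. Ruzsa and E.~Szemer\'edi.
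Triple systems with no six points carrying three triangles.
In \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, 1978.

\end{thebibliography}

\end{document}
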